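\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\K}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathfrak A}
\newcommand{\F}{\mathcal F}
\newcommand{\p}{\partial}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Hodd}{H^{\mathrm{odd}}}
\newcommand{\tint}{{\textstyle\int}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem*{de}{Definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

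\title{Higher Berezinians, Supertraces and Closed Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the conjugation invariants of several supermatrices that are regular
wherever a given noncommutative polynomial $f$ is invertible. We show that the
invariants which are not polynomials in supertraces are governed by the odd de
Rham cohomology of the variety $f\neq0$. The Berezinian corresponds to the form
$dt/t$, and forms of degrees $3,5,\dots$ give new invariants, the higher
Berezinians. In characteristic zero this determines all invariants in dimension
$m|1$, and all invariants in dimension $m|n$ after one Hankel determinant is
inverted. It follows that the theorems of Procesi and Donkin on invariants of
several matrices fail in every dimension $m|n$ with $mn\neq0$: the first for
invertible supermatrices, the second in every odd characteristic. Neither can be
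repaired by adding invariants of a bounded number of supermatrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $A_1,\dots,A_s$ be even supermatrices of size $m|n$, where $m,n\geq1$, and
let $f$ be a polynomial in $s$ noncommuting variables. Our object is the algebra
$I$ of functions of $A_1,\dots,A_s$ that are invariant under simultaneous
conjugation and regular wherever $f(A)$ is invertible. For $f=1$ these are the
polynomial invariants. For $f=x_1\cdots x_s$ they are the invariants of
representations of a free group. Let $T\subset I$ be generated by the
supertraces of polynomials in the $A_i$ and $f(A)^{-1}$. For ordinary matrices
in characteristic zero, $T=I$. For supermatrices this is false, as the Berezinian
shows. We explain where the difference comes from.

Let $Y\subset\K^s$ be the ordinary affine variety $f(t_1,\dots,t_s)\neq0$, and
let $\Hodd(Y)$ be the odd part of its algebraic de Rham cohomology. To every
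closed form $\omega$ of odd degree on $Y$ we attach an invariant $B(\omega)$ of
$1|1$ supermatrices (Theorem~\ref{thmone}). The form $dt/t$ gives
$1-\Ber A^{-1}$. The next invariant of the series depends on three invertible
supermatrices
$A_i=\left(\begin{smallmatrix}a_i&\beta_i\\ \gamma_i&d_i\end{smallmatrix}\right)$:
\begin{equation}\label{eqthree}
B\Bigl(\frac{dt_1\,dt_2\,dt_3}{t_1t_2t_3}\Bigr)=
\sum_{\pi\in S_3}\sgn\pi\,\bigl(1-\Ber A_{\pi(1)}^{-1}\bigr)\,
\frac{\beta_{\pi(2)}\gamma_{\pi(3)}}{a_{\pi(2)}a_{\pi(3)}}\,.
\end{equation}
It is not a polynomial in supertraces and Berezinians of words.

The central result concerns an arbitrary dimension $m|n$ in characteristic zero.
It is an exact sequence
\begin{equation*}
0\to T[F^{-1}]\to I[F^{-1}]\to I'[F'^{-1}]\otimes\Hodd(Y)\to0
\end{equation*}
(Theorem~\ref{thmmain}). Here $F$ is a Hankel determinant of order $n-1$ built of
traces of exterior powers, and primes refer to the dimension $m-1|n-1$. If $n=1$
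or $m=1$, then $F=F'=1$, and we obtain generators of the whole algebra $I$. For
$s$ invertible supermatrices of size $m|1$ they are the supertraces, the $s$
Berezinians, and $2^{s-1}-s$ further invariants.

Two consequences hold in all dimensions $m|n$. In characteristic zero,
supertraces and Berezinians do not generate the invariants of three or more
invertible supermatrices. More strongly, for no $\ell$ can the invariants of
arbitrarily many invertible supermatrices be generated by substituting words into
invariants of $\ell$ supermatrices (Theorem~\ref{thmgroup}). In every odd
characteristic the same is true of the \emph{polynomial} invariants
(Theorem~\ref{thmp}).

\subsection{Motivation and background.}
The invariants of several ordinary matrices are built from invariants of one
matrix. In characteristic zero the traces of words are enough
(Procesi~\cite{procesi}). In positive characteristic one needs the traces of the
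exterior powers of words (Donkin~\cite{donkin}). Passing to invertible matrices
only adds inverse determinants. For supermatrices, the duality of
Sergeev~\cite{sergeev} and Berele--Regev~\cite{br} implies that in characteristic
zero the polynomial invariants are generated by supertraces of words; see
Berele~\cite{berele}.

The Berezinian lies outside this picture. It is regular on invertible
supermatrices, but to express it through supertraces one needs a denominator.
Khudaverdian and Voronov~\cite{kv} gave such an expression as a ratio of two
Hankel determinants. They also asked for a description of the rational invariants
that behave as the Berezinian does, satisfying the Berezin--Sergeev equation
where an even and an odd eigenvalue meet. As examples they noted the products of
polynomial invariants with powers of the Berezinian. For one invertible
supermatrix, supertraces and powers of the Berezinian do generate the
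supercharacters (Sergeev and Veselov~\cite{sv}; see also~\cite{hr}). So it is
natural to expect that the Berezinian is the only new invariant in general. We
shall see that this impression is due to the fact that a curve has no cohomology
in degree three.

In positive characteristic, generators in the case of one supermatrix were found
by Grishkov, Marko and Zubkov~\cite{gmz}. Coulembier, Etingof, Kleshchev and
Ostrik~\cite{ceko} showed that for $2<p\leq m+n$ there are multilinear invariants
that do not come from permutations, and that for $m=n=1$ there are none. The
invariants found here occur for every odd $p$, however large, and already for
$m=n=1$.

Our tool is the cohomology of a module with respect to an odd element of square
zero, introduced by Duflo and Serganova~\cite{ds,ghss}. The observation that this
cohomology, applied to functions on $\GL(m|n)$, produces de Rham cohomology is due
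to Sherman~\cite{sherman}; see Zubkov~\cite{zubkov} for positive characteristic.
The local argument in Section~\ref{secreduction} follows the idea of the
localization theorem of Serganova and Sherman~\cite{ss}. Odd de Rham cohomology
plays a similar part in the torsion of the lower central series of a free
ring~\cite{bejkl}. To our knowledge, its role in the invariant theory of
supermatrices has not been noticed before.

\subsection{Notation.}
The ground field $\K$ is algebraically closed. Its characteristic is zero, except
in Section~\ref{secone}, where it is zero or odd, and in Section~\ref{secp}. The
symbol $\Tr$ means supertrace. We put $V=V_0\oplus V_1=\K^{m|n}$, $G=\GL(V)$ and
$G_0=\GL(V_0)\times\GL(V_1)$. The Lie superalgebra is
$\g=\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_1=\Hom(V_1,V_0)$. Modules are rational
and may be infinite-dimensional. They are graded by \emph{weight}, that is, by
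the action of the scalar operators on $V_0$. A module is \emph{bounded} if only
finitely many weights occur. For $x\in\g_{\pm1}$ we have $x^2=0$, and $H(M,x)$
denotes the cohomology of $x$ on $M$.

We assume that $Y$ is not empty. We put
$\A=\K\langle x_1,\dots,x_s\rangle[f^{-1}]$ and identify $w\in\A$ with the
supermatrix $w(A)$. Let $N$ be the algebra of regular functions on the set where
$f(A)$ is invertible, so that $I=N^G$. It is the polynomial algebra in the matrix
entries with the element
\begin{equation*}
\delta=\det f(A_{00})\cdot\det f(A_{11})
\end{equation*}
inverted, where $A_{00}$ and $A_{11}$ are the tuples of diagonal blocks. The
module $N$ is bounded, since the even coordinates have weight zero and there are
finitely many odd ones.

We fix a decomposition $V=V'\oplus V''$ with $\dim V''=1|1$. One or two primes on
$G$, $\g$, $N$, $I$, $T$ indicate the same object for $V'$ or $V''$. We put
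$L=G'\times G''$.

\section{Supertraces and Berezin Integrals}\label{secint}

The invariants of the module $P=U(\g)\otimes_{U(\g_0)}\K$ form a line, spanned by
the class of an element $\tau\in U(\g)$ (see the Appendix). For any module $M$ the
operator $\tau$ maps $M^{G_0}$ to $M^G$. It may be thought of as Berezin
integration over the odd directions of $G$.

\begin{de}
The elements of $\tint M:=\tau M^{G_0}$ are called \emph{integrals}. The quotient
$M^G_{\st}:=M^G/\tint M$ is the space of \emph{stable invariants}.
\end{de}

An invariant is an integral if and only if the corresponding map $\K\to M$ factors
through a projective module. If $M$ is an algebra, then $\tint M$ is an ideal of
$M^G$.

\begin{prop}\label{propint}
Every integral in $N$ is a polynomial in supertraces: $\tint N\subset T$.
\end{prop}

\begin{proof}
The algebra $N$ is a quotient of the polynomial algebra in the entries of $s+1$
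supermatrices, the last of which goes to $f(A)^{-1}$. Since $G_0$ is reductive, an
element of $N^{G_0}$ lifts to a $G_0$-invariant polynomial. Applying $\tau$ to the
lift gives a $G$-invariant polynomial, which is a polynomial in supertraces of
words by~\cite{berele}.
\end{proof}

For a Young diagram $D$ let $V_D$ be the corresponding summand of a tensor power
of $V$. It is zero exactly when $D$ contains the box in row $m+1$ and column
$n+1$~\cite{br}. For $w\in\A$ the supertrace $\Tr w_D$ of the induced operator on
$V_D$ belongs to $T$. It is the image of the identity under a $G$-map
$V_D\otimes V_D^*\to N$. Hence it lies in $xN$ if $H(V_D,x)=0$, and it is an
integral if $V_D$ is projective. By the K\"unneth formula,
$H(V_D,x)=H(V,x)_D$. If $x\in\g_{\pm1}$ has rank $j$, then $H(V,x)$ has dimension
$m-j|n-j$.

Let $D(i,j)$ be the rectangle with $i$ rows and $j$ columns. Fix $w\in\A$ and put
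\begin{equation*}
R=\Tr w_{D(m,n)},\qquad F=\Tr w_{D(m-1,n-1)}.
\end{equation*}
Let $F'\in T'$ be the second of these supertraces computed on $V'$. Up to sign,
$R$ and $F$ are Hankel determinants of orders $n$ and $n-1$ in the traces of the
exterior powers of $w$. Moreover $R=\prod(\lambda_i-\mu_j)$ is the resultant of
the even and odd eigenvalues of $w$~\cite[Section~5]{kv}, and $F'$ is the same
resultant for $V'$. If $m=1$ or $n=1$, then $F=F'=1$.

The remarks above, together with Proposition~\ref{propproj} of the Appendix, give
the following.

\begin{prop}\label{propF}
{\rm(a)} $R\in\tint N$, and $R\in xN$ for all nonzero $x\in\g_{\pm1}$. The same
holds for $F'$, $N'$ and $\g'$.

{\rm(b)} $F\in xN$ for all $x\in\g_{\pm1}$ of rank at least two. \qed
\end{prop}

\begin{coro}
$RI\subset T$ and $F'I'\subset T'$. \qed
\end{coro}

Thus every element of $I$, and not only the Berezinian, is a polynomial in
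supertraces divided by the resultant. The question is which of these fractions are
regular.

\section{Closed Forms and Invariants in Dimension $1|1$}\label{secone}

In this section the characteristic is zero or odd. Write the supermatrices on
$V''$ as
$A_i=\left(\begin{smallmatrix}a_i&\beta_i\\ \gamma_i&d_i\end{smallmatrix}\right)$
and put $z_i=a_i-d_i$. The two odd generators of $\g''$ act on $N''$ by the
anticommuting odd derivations
\begin{equation}\label{eqder}
\begin{aligned}
\p_+a_i=\p_+d_i&=\beta_i, &\quad \p_+\beta_i&=0, &\quad \p_+\gamma_i&=z_i,\\
\p_-a_i=\p_-d_i&=\gamma_i, & \p_-\beta_i&=-z_i, & \p_-\gamma_i&=0.
\end{aligned}
\end{equation}
We choose the sign of the grading so that $\beta_i$ and $\p_+$ have weight $1$.
Then $N''$ is a bounded graded module over the exterior algebra
$\Lambda=\Lambda(\p_+,\p_-)$. The invariants are the elements of weight zero
killed by $\p_\pm$, and $\tau=\p_+\p_-$. For example, for every $w\in\A$
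\begin{equation}\label{eqtrace}
\Tr w=\p_+\p_-(w_{11})\in\tint N'',
\end{equation}
where $w_{11}$ is the upper left entry of $w$. Indeed, the entries of $w$ also
transform by~\eqref{eqder}.

Let $u,v$ be even indeterminates and $\p=u\p_++v\p_-$. A \emph{cocycle of degree
$k$} in a graded $\Lambda$-module $M$ is an expression
$c=\sum_{j=0}^k u^jv^{k-j}c_j$, with $c_j\in M$ of weight $2j-k$, such that
$\p c=0$. Explicitly,
\begin{equation}\label{eqcocycle}
\p_+c_{j-1}+\p_-c_j=0\qquad(0\leq j\leq k+1),
\end{equation}
where $c_{-1}=c_{k+1}=0$. For a cocycle of odd degree $k=2r+1$ put
\begin{equation*}
B(c):=\p_+c_r=-\p_-c_{r+1}.
\end{equation*}
This element has weight zero. The two expressions show that it is killed by $\p_+$
and by $\p_-$, so it is an invariant.

Cocycles in $N''$ come from differential forms. In a $k$-form $\omega$ on $Y$ make
the substitution
\begin{equation*}
t_i\mapsto a_i,\qquad dt_i\mapsto u\beta_i+v\gamma_i .
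\end{equation*}
By~\eqref{eqder}, $\p a_i=u\beta_i+v\gamma_i$ and $\p(u\beta_i+v\gamma_i)=0$.
Hence the substitution takes $d$ to $\p$, and a closed form becomes a cocycle,
which we denote by the same letter.

\begin{de}
The invariant $B(\omega)$ is the \emph{higher Berezinian} of the closed form
$\omega$ of odd degree.
\end{de}

If $\omega=d\eta$ has degree $2r+1$, then $B(\omega)=\p_+\p_-\eta_r$ is an
integral. So the stable class of $B(\omega)$ depends only on the cohomology class
of $\omega$.

\begin{ex}\label{exber}
For $\omega=dt/t$ we have $\omega_0=\gamma/a$, and
\begin{equation*}
B(dt/t)=\frac za-\frac{\beta\gamma}{a^2}=1-\Ber A^{-1}.
\end{equation*}
For $\omega=dt_1dt_2dt_3/(t_1t_2t_3)$ we have
\begin{equation*}
\omega_1=\frac{\beta_1\gamma_2\gamma_3+\gamma_1\beta_2\gamma_3+
\gamma_1\gamma_2\beta_3}{a_1a_2a_3}\,.
\end{equation*}
Since $\p_+(\beta_i/a_i)=0$ and $\p_+(\gamma_i/a_i)=1-\Ber A_i^{-1}$, applying
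$\p_+$ gives~\eqref{eqthree}.
\end{ex}

To see that nothing has been missed, let $Z_k$ be the graded $\Lambda$-module
generated by elements $e_0,\dots,e_k$ of weights $-k,-k+2,\dots,k$ subject to the
relations~\eqref{eqcocycle}. A cocycle of degree $k$ in $M$ is the same as a map
$Z_k\to M$. The module $Z_k$ has the basis
$e_0,\dots,e_k,\p_+e_0,\dots,\p_+e_{k-1}$, from which we read off three facts:
\begin{itemize}
\item $H(Z_k,\p_+)$ is spanned by $e_k$, and $H(Z_k,\p_-)$ by $e_0$;
\item $\tint Z_k=0$;
\item the invariants of $Z_k$ are spanned by $e_0$ if $k=0$ and by $B(e)$ if $k$
is odd, and they vanish if $k$ is even and positive.
\end{itemize}

Choose closed forms representing a basis of $H^*(Y)$. They define a map
$\iota\colon Z\to N''$, where $Z$ is the direct sum of the corresponding modules
$Z_k$. In the coordinates $a_i,z_i,\beta_i,\gamma_i$,
\begin{equation*}
\p_+=\sum z_i\frac{\p}{\p\gamma_i}+\sum\beta_i\frac{\p}{\p a_i}\,.
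\end{equation*}
The first sum is the Koszul differential of the regular sequence $z_1,\dots,z_s$.
Therefore the projection of $N''$ onto $N''/(z_i,\gamma_i)$ is an isomorphism on
$\p_+$-cohomology. This quotient is the de Rham complex of $Y$, and the projection
takes the top component $\omega_k$ of a $k$-form $\omega$ back to $\omega$. So
$\iota$ is an isomorphism on $\p_+$-cohomology. Exchanging the roles of $\beta$
and $\gamma$, we get the same for $\p_-$. By Proposition~\ref{propstable} of the
Appendix, $\iota$ is invertible modulo maps that factor through projective
modules. Comparing stable invariants, we obtain the following result.

\begin{thm}\label{thmone}
In dimension $1|1$, in characteristic zero or odd, there is an isomorphism
\begin{equation*}
H^0(Y)\oplus\Hodd(Y)\longrightarrow I''/\tint N''.
\end{equation*}
It takes a closed function $\varphi(t)$ to $\varphi(a)$ and a closed form $\omega$
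of odd degree to $B(\omega)$. \qed
\end{thm}

In characteristic zero $H^0(Y)=\K$. In characteristic $p$, $H^0(Y)$ consists of the
$p$-th powers.

We also need to control products and substitutions. Let $\F_\ell\subset I''$ be
spanned by the integrals, the elements $\varphi(a)$ with $\varphi\in H^0(Y)$, and
the invariants $B(c)$ for \emph{all} cocycles $c$ in $N''$ of odd degree at most
$\ell$.

\begin{prop}\label{propfilt}
{\rm(a)} For cocycles $c,c'$ of odd degree, $B(c)B(c')$ is an integral. The space
$\F_\ell$ is a subalgebra.

{\rm(b)} Under the isomorphism of Theorem~\ref{thmone}, the image of $\F_\ell$ has
no components in $H^k(Y)$ for $k>\ell$.

{\rm(c)} Let $\Phi$ be an invariant of $\ell$ supermatrices of size $1|1$, regular
wherever a polynomial $g$ is invertible. Let $w_1,\dots,w_\ell\in\A$ be such that
$g(w_1,\dots,w_\ell)$ is invertible in $\A$. Then
$\Phi(w_1,\dots,w_\ell)\in\F_\ell$.
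\end{prop}

\begin{proof}
(a) The tensor product of the universal cocycles defines a map
$Z_{i+j}\to Z_i\otimes Z_j$. By the K\"unneth formula it is an isomorphism on
$\p_\pm$-cohomology, hence on stable invariants. For $i$ and $j$ odd, $Z_{i+j}$
has no invariants. So every invariant of $Z_i\otimes Z_j$ is an integral, and
$B(c)B(c')$ is the image of such an invariant. It remains to note that the
integrals form an ideal and that $\varphi(a)B(c)=B(\varphi(a)c)$ for closed
$\varphi$.

(b) Let $\pi\colon N''\to Z$ be inverse to $\iota$ modulo maps that factor through
projective modules. Then $B(c)\equiv\iota B(\pi c)$ modulo integrals. The summands
$Z_k$ with $k$ even and positive have no invariants. So it is enough to show that
a cocycle $c$ of odd degree $j$ in $Z_k$ is zero when $k$ is odd and $k>j$. Each
$c_i$ has odd weight less than $k$, so it is a multiple of one of
$e_0,\dots,e_{k-1}$. On the span of these elements $\p_+$ is injective.
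Now~\eqref{eqcocycle} gives $c_j=0$, then $c_{j-1}=0$, and so on.

(c) The substitution is a $G''$-equivariant homomorphism of algebras. It takes
integrals to integrals and cocycles to cocycles of the same degree. A variety of
dimension $\ell$ has no forms of degree above $\ell$. So by Theorem~\ref{thmone},
applied to $g$, it remains only to consider the $p$-th powers in characteristic
$p$. These go to elements $\psi^p$ with $\psi\in N''$ of weight zero. Such a
$\psi$ is congruent to a function $\varphi(a)$ modulo the $z_i$ and the odd
coordinates. Hence $\psi^p=\varphi(a)^p+\sum z_i^p\psi_i^p$ for some $\psi_i$ of
weight zero, and the last sum is an integral by~\eqref{eqtrace}.
\end{proof}

\section{Reduction to Dimension $1|1$}\label{secreduction}

We return to characteristic zero and to an arbitrary dimension $m|n$. Restriction
to block-diagonal supermatrices on $V'\oplus V''$ maps $I$ to $I'\otimes I''$. By
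Theorem~\ref{thmone} we obtain a homomorphism of algebras
\begin{equation}\label{eqrestr}
I\longrightarrow I'\otimes\bigl(\K\oplus\Hodd(Y)\bigr).
\end{equation}
The product of any two elements of $\Hodd(Y)$ is zero here, by
Proposition~\ref{propfilt}(a). By~\eqref{eqtrace}, a polynomial in supertraces goes
to the same polynomial computed on $V'$, tensored with $1$. In particular,
\begin{equation}\label{eqFF}
F\equiv F'\otimes1\quad\text{modulo }I'\otimes\tint N''.
\end{equation}

\begin{de}
The \emph{symbol} $\sigma(\Phi)\in I'\otimes\Hodd(Y)$ of $\Phi\in I$ is the second
component of its image under~\eqref{eqrestr}.
\end{de}

The symbol is $T$-linear and vanishes on $T$.

\begin{thm}\label{thmmain}
In characteristic zero, for all $m,n\geq1$, the sequence
\begin{equation*}
0\longrightarrow T[F^{-1}]\longrightarrow I[F^{-1}]
\stackrel{\sigma}{\longrightarrow}I'[F'^{-1}]\otimes\Hodd(Y)\longrightarrow0
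\end{equation*}
is exact. Here $I'[F'^{-1}]=T'[F'^{-1}]$.
\end{thm}

For the proof, put
\begin{equation*}
M=N[F^{-1}],\qquad M_L=(N'\otimes N'')[(FF')^{-1}].
\end{equation*}
We shall compare the stable invariants of $M$ for $G$ with those of $M_L$ for $L$.
The first step concerns the odd elements of $\g''$.

\begin{prop}\label{propblock}
For nonzero $x\in\g''_{\pm1}$, the restriction $M\to M_L$ is an isomorphism on
$x$-cohomology.
\end{prop}

\begin{proof}
We treat $x\in\g_1''$; the other case follows by exchanging $V_0$ and $V_1$.
Choose a basis $e,\varepsilon$ of $V''$ with $e$ even and $x\varepsilon=e$. Up to
sign, $x$ acts on the entries of the off-diagonal blocks of each $A_i$ as follows.
It takes the entries of row $e$ to those of row $\varepsilon$, and the entries of
column $\varepsilon$ to those of column $e$. So these coordinates split into pairs
$(\xi,x\xi)$. We call a pair \emph{Koszul} if $\xi$ is odd and \emph{de Rham} if
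$\xi$ is even. The even members of the Koszul pairs are the entries of the blocks
$\Hom(\K e,V_0')$ and $\Hom(V_1',\K\varepsilon)$.

Write $x=x_1+x_2$, where $x_1=\sum(x\xi)\,\p/\p\xi$, summed over the Koszul pairs.
Then $x_1$ lowers the degree in the odd Koszul variables by one, and $x_2$
preserves it. The operator $x_1$ is the Koszul differential of a set of coordinate
functions on a localized polynomial algebra. Therefore setting all Koszul variables
to zero does not change $H(N,x)$.

After this is done, the matrices in $A_{00}$ and $A_{11}$ are block-triangular, and
$\delta$ depends only on the diagonal blocks. So the quotient complex is the tensor
product of $N'\otimes N''$ with the polynomial algebra on the de Rham pairs. The
latter is the de Rham complex of an affine space, whose cohomology is $\K$. Hence
$N\to N'\otimes N''$ is an isomorphism on $x$-cohomology.

Cohomology commutes with inverting an invariant. By~\eqref{eqFF}, $F$ and $F'$ have
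the same class in $H(N'\otimes N'',x)$, so inverting $F$ has the same effect on
cohomology as inverting $FF'$.
\end{proof}

Next, let $S$ be the affine superscheme of tuples $(A_1,\dots,A_s;E)$ with the
following properties. The supermatrix $E$ is an even idempotent of rank $1|1$ that
commutes with all the $A_i$, and $f(A)$, $F$ and $F'$ are invertible, where $F'$ is
computed on $\ker E$. This is the homogeneous bundle over $G/L$ whose fibre has the
coordinate ring $M_L$. Thus $\K[S]=\Ind_L^GM_L$. The module $\K[S]$ is bounded, for
the same reason as $N$. Forgetting $E$ gives a $G$-map $M\to\K[S]$.

\begin{prop}\label{propS}
The map $M\to\K[S]$ is an isomorphism on $x$-cohomology for every nonzero
$x\in\g_{\pm1}$.
\end{prop}

\begin{proof}
Suppose that an algebra contains an odd element $\eta$ such that $x\eta$ is
invertible. Then multiplication by $\eta/(x\eta)$ is a contracting homotopy for
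$x$, so the algebra is acyclic. By Proposition~\ref{propF}(b), this applies to both
$M$ and $\K[S]$ if $x$ has rank at least two.

The elements of rank one in $\g_1$ form a single $G_0$-orbit, and so do those in
$\g_{-1}$. By symmetry we may therefore assume that $x\in\g_1''$, with
$x\varepsilon=e$ as above. Let $S^\circ\subset S$ be the affine open set where
$\im E$ is complementary to $V'$. Each of its points is obtained in a unique way
from a block-diagonal tuple, with $E$ the projection onto $V''$, by conjugation
with $(1+b)(1+c)$, where $b\in\Hom(V'',V')$ and $c\in\Hom(V',V'')$. This gives an
$L$-equivariant isomorphism
\begin{equation}\label{eqchart}
\K[S^\circ]\cong\K[b,c]\otimes M_L .
\end{equation}
The entries of $b$ and $c$ split into Koszul and de Rham pairs. So setting $b=c=0$
gives a map $\K[S^\circ]\to M_L$ that is an isomorphism on $x$-cohomology.

We claim that every closed point of $S\setminus S^\circ$ has a neighbourhood on
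which $x\eta$ is invertible for some odd $\eta$. If $x$ does not commute with $E$
at the point, we can take for $\eta$ an odd entry of $E$. Otherwise, since $x$ has
rank one, it acts either inside $\im E$ or inside $\ker E$. In the first case
$\im E$ is spanned by $e$ and a vector $\varepsilon+v$ with $v\in V_1'$. Then the
point lies in $S^\circ$, contrary to assumption. In the second case, conjugate the
point and $x$ by an element of $G_0$ so that $E$ becomes the projection onto $V''$.
Then $x$ becomes a nonzero element of $\g_1'$. By Proposition~\ref{propF}(a),
$F'=x\eta$ for some $\eta\in N'$, and this identity persists in the
chart~\eqref{eqchart}. Since $F'$ is invertible there, the claim follows.

Cover $S$ by $S^\circ$ and finitely many affine neighbourhoods of this kind. The
alternating \v Cech complex of the covering is a finite resolution of $\K[S]$, and
all its summands except $\K[S^\circ]$ are $x$-acyclic. Hence
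$\K[S]\to\K[S^\circ]$ is an isomorphism on $x$-cohomology. The composite
\begin{equation*}
M\longrightarrow\K[S]\longrightarrow\K[S^\circ]\longrightarrow M_L
\end{equation*}
is the restriction map of Proposition~\ref{propblock}. Since it and the last two
arrows are isomorphisms on $x$-cohomology, so is the first arrow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By Propositions~\ref{propS} and~\ref{propstable}, $M^G_{\st}=\K[S]^G_{\st}$.
Frobenius reciprocity identifies $\K[S]^G$ with $(M_L)^L$. It identifies integrals
with integrals, because restriction preserves projective modules, induction
preserves injective modules, and these two classes coincide. So restriction to
block-diagonal supermatrices gives
\begin{equation*}
M^G_{\st}\cong(M_L)^L_{\st}.
\end{equation*}

The integral for $L$ is the product $\tau'\tau''$ of those for $G'$ and $G''$. The
element $F'$ is a $G'$-integral and is invertible in $M_L$. Hence every
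$G'$-invariant of $M_L$ is a $G'$-integral. It follows that $(M_L)^L_{\st}$ is the
space of stable $G''$-invariants of
\begin{equation*}
(M_L)^{G'}=\bigl(I'[F'^{-1}]\otimes N''\bigr)[F^{-1}].
\end{equation*}
By~\eqref{eqFF}, $F$ acts invertibly on the $\p_\pm$-cohomology of
$I'[F'^{-1}]\otimes N''$. By Proposition~\ref{propstable}, inverting it therefore
does not change the stable invariants. Applying Theorem~\ref{thmone}, we conclude
that~\eqref{eqrestr} induces an isomorphism
\begin{equation*}
I[F^{-1}]\big/\tint M\;\cong\;I'[F'^{-1}]\otimes\bigl(\K\oplus\Hodd(Y)\bigr).
\end{equation*}
Now $\tint M\subset T[F^{-1}]$ by Proposition~\ref{propint}. The image of
$T[F^{-1}]$ on the right is $T'[F'^{-1}]\otimes\K$. This equals
$I'[F'^{-1}]\otimes\K$, since $F'I'\subset T'$. The theorem follows.
\end{proof}

When $m=1$ or $n=1$ nothing is inverted, and $I'=T'$ is an algebra of invariants of
ordinary matrices. We obtain the first fundamental theorem in these dimensions.

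\begin{coro}
Let $\min(m,n)=1$. For each element $\omega$ of a basis of $\Hodd(Y)$ there is an
invariant $B_\omega\in I$ with the symbol $1\otimes\omega$, and
\begin{equation*}
I=T+\sum_\omega TB_\omega,\qquad I/T\cong T'\otimes\Hodd(Y).
\end{equation*}
In particular, supertraces generate $I$ if and only if $\Hodd(Y)=0$. \qed
\end{coro}

\section{Invariants of Invertible Supermatrices}\label{secgroup}

Let $I^{(\ell)}\subset I$ be the subalgebra generated by all elements
$\Phi(w_1,\dots,w_\ell)$ of the following kind. The function $\Phi$ is an invariant
of $\ell$ supermatrices of size $m|n$, regular wherever some polynomial $g$ is
invertible, and $w_1,\dots,w_\ell\in\A$ are such that $g(w_1,\dots,w_\ell)$ is
invertible in $\A$. Already $I^{(1)}$ contains all supertraces and the Berezinians
of all invertible elements of $\A$. For ordinary matrices, $I^{(1)}=I$.

Now take $f=x_1\cdots x_s$. Then $\A$ is the group algebra of a free group and $Y$
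is a torus. The algebra $H^*(Y)$ is the exterior algebra on the classes $dt_i/t_i$,
so $\dim\Hodd(Y)=2^{s-1}$.

\begin{thm}\label{thmgroup}
Let $I$ be the algebra of regular invariants of $s$ invertible supermatrices of
size $m|n$, where $m,n\geq1$, in characteristic zero.

{\rm(a)} If there is an odd number $k$ with $\ell<k\leq s$, then $I^{(\ell)}\neq I$.
In particular, for $s\geq3$ the supertraces and Berezinians of words do not generate
$I$.

{\rm(b)} At least $2^{s-1}$ elements must be adjoined to $T$ in order to generate
$I$.

{\rm(c)} If $\min(m,n)=1$, then $2^{s-1}$ elements suffice, and $s$ of them can be
taken to be $\Ber A_1,\dots,\Ber A_s$. In this case supertraces and Berezinians
generate $I$ if and only if $s\leq2$.
\end{thm}

\begin{proof}
Define $F$ by means of $w=x_1$. Then $F'$ is the resultant of the even and odd
eigenvalues of $A_1$ on $V'$, so it is not nilpotent.

(a) Let $\omega$ be a nonzero class in $H^k(Y)$. By Theorem~\ref{thmmain}, after
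clearing denominators, some $\Psi\in I$ has the symbol $F'^{\,j}\otimes\omega$ for
some $j\geq0$. This symbol is not zero. On the other hand, the restriction of an
invariant $\Phi$ of $\ell$ supermatrices to block-diagonal supermatrices is a sum of
products of an invariant on $V'$ and an invariant on $V''$. By
Proposition~\ref{propfilt}(c) and~(a), $I^{(\ell)}$ therefore restricts into
$I'\otimes\F_\ell$. By Proposition~\ref{propfilt}(b), the symbols of its elements
have no component in $I'\otimes H^k(Y)$. So $\Psi\notin I^{(\ell)}$.

(b) Suppose that $I=T[\Psi_1,\dots,\Psi_r]$. The ideal $I'\otimes\Hodd(Y)$
in~\eqref{eqrestr} has square zero. Hence all symbols lie in the $I'$-module spanned
by $\sigma(\Psi_1),\dots,\sigma(\Psi_r)$. By Theorem~\ref{thmmain} these $r$
elements span a free module of rank $2^{s-1}$ over the nonzero commutative ring
$I'[F'^{-1}]$. So $r\geq2^{s-1}$.

(c) By Example~\ref{exber}, in dimension $1|1$ we have
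$\Ber A=(1-B(dt/t))^{-1}\equiv1+B(dt/t)$ modulo integrals. So in general the symbol
of $\Ber A_i$ is $\Ber(A_i|_{V'})\otimes dt_i/t_i$, and the first factor is a unit
of $I'=T'$. Now apply the corollary of Theorem~\ref{thmmain}, and note that
$\Hodd(Y)=H^1(Y)$ exactly when $s\leq2$.
\end{proof}

\begin{Rem}
For $m,n\geq2$, Theorem~\ref{thmmain} describes $I/T$ only up to elements killed by
a power of $F$. We have not determined this torsion, and we do not have a full list
of generators of $I$ in these dimensions. In particular, we do not decide whether
supertraces and Berezinians suffice for two invertible supermatrices when
$m,n\geq2$.
\end{Rem}

\section{Polynomial Invariants in Positive Characteristic}\label{secp}

Let the characteristic be an odd prime $p$, and let $f=1$. Then $I$ is the algebra
of polynomial invariants and $Y$ is an affine space. Unlike in characteristic zero,
$Y$ now has cohomology in every degree up to $s$. Indeed, let $1\leq k\leq s$ and
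$j\geq0$. The form
\begin{equation}\label{eqform}
t_1^{pj}\,\omega_k,\qquad\text{where}\quad
\omega_k=(t_1\cdots t_k)^{p-1}dt_1\cdots dt_k,
\end{equation}
is closed. It is not exact, because a monomial occurring in $\p\varphi/\p t_i$ never
has degree $-1$ modulo $p$ in $t_i$.

\begin{ex}
In dimension $1|1$, the invariant $B(\omega_3)$ is the product of~\eqref{eqthree}
with $(a_1a_2a_3)^p$. It is a polynomial of degree $3p$.
\end{ex}

The subalgebra $I^{(1)}$ contains the traces of the exterior powers of all words. It
also contains the $p$-th powers of the coefficients of the characteristic polynomials
of their two diagonal blocks. A supermatrix version of Donkin's theorem would assert,
at the least, that $I^{(1)}=I$.

\begin{thm}\label{thmp}
Let $I$ be the algebra of polynomial invariants of $s$ supermatrices of size $m|n$,
where $m,n\geq1$, in odd characteristic $p$. If there is an odd number $k$ with
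$1\leq\ell<k\leq s$, then $I^{(\ell)}\neq I$.
\end{thm}

\begin{proof}
The idea is to cut out a block of size $1|1$ using the spectral decomposition of
$A_1$. This is possible because the $p$-th power of any $G_0$-invariant is a
$G$-invariant.

Let $C\subset I$ be generated by the $p$-th powers of the coefficients of the
characteristic polynomials of the two diagonal blocks of $A_1$. Identify $C$ with the
algebra of separately symmetric polynomials in
$\widetilde C=\K[\lambda_1,\dots,\lambda_m,\mu_1,\dots,\mu_n]$. We do this so that,
modulo the odd coordinates, the diagonal blocks of $A_1^p$ have the characteristic
polynomials $\prod(y-\lambda_i)$ and $\prod(y-\mu_j)$. Put
$\widetilde N=N\otimes_C\widetilde C$, with $G$ acting trivially on $\widetilde C$.
Since $\widetilde C$ is free over $C$, we have
$\widetilde N^G=I\otimes_C\widetilde C$. Put
\begin{equation*}
\chi''(y)=(y-\lambda_1)(y-\mu_1),\qquad
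\chi'(y)=\prod_{i>1}(y-\lambda_i)\prod_{j>1}(y-\mu_j),
\end{equation*}
and let $\Delta\in\widetilde C$ be the resultant of $\chi'$ and $\chi''$.

By the Cayley--Hamilton theorem, the entries of $(\chi'\chi'')(A_1^p)$ lie in the
ideal generated by the odd coordinates. So the $q$-th power of this supermatrix is
zero for some $q$. Choose a polynomial $h$ over $\widetilde C[\Delta^{-1}]$ with
$h\equiv1$ modulo $(\chi'')^q$ and $h\equiv0$ modulo $(\chi')^q$. Then $E=h(A_1^p)$
is a $G$-equivariant idempotent over $\widetilde N[\Delta^{-1}]$. Reducing modulo the
odd coordinates shows that its image has rank $1|1$. Evaluate the invariant
$B(\omega_k)$ on the operators $EA_iE$ acting on $\im E$. The result does not depend
on the choice of a local basis. So it is a $G$-invariant element $\Psi$ of
$\widetilde N[\Delta^{-1}]$, and $\Delta^j\Psi$ is represented by an element of
$I\otimes_C\widetilde C$ for some $j$.

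Define a homomorphism $\rho\colon\widetilde N\to N''$ as follows. All entries of the
$A_i$ outside the block $V''$ go to zero, $\lambda_1\mapsto a_1^p$,
$\mu_1\mapsto d_1^p$, and the remaining $\lambda_i$ and $\mu_j$ go to zero. Then
$\rho(\Delta)=\pm(a_1d_1)^{p(m+n-2)}$, which is not a zero divisor, and $E$ goes to
the projection onto $V''$. Since $a_1^p-d_1^p=z_1^p$ is an integral, we have
\begin{equation*}
\rho(\Delta^j\Psi)\equiv\pm B\bigl(t_1^{2pj(m+n-2)}\omega_k\bigr)
\quad\text{modulo }\tint N''.
\end{equation*}
The form on the right is of the type~\eqref{eqform}, so it is not exact. By
Theorem~\ref{thmone} and Proposition~\ref{propfilt}(b),
$\rho(\Delta^j\Psi)\notin\F_\ell$.

On the other hand, $\rho(\widetilde C)\subset\F_\ell$. Also
$\rho(I^{(\ell)})\subset\F_\ell$ by Proposition~\ref{propfilt}(c), because under
$\rho$ each $w\in\A$ becomes block-diagonal with a constant scalar block on $V'$. If
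$I^{(\ell)}$ were equal to $I$, then $\rho$ would map all of
$I\otimes_C\widetilde C$ into the subalgebra $\F_\ell$. This is a contradiction.
\end{proof}

\begin{Rem}
In dimension $1|1$ the list of new generators is complete. Here $G_0$ is a torus, so
every integral is obtained from a multilinear invariant by identifying arguments.
By~\cite{ceko}, the multilinear invariants in this dimension are spanned by products
of supertraces. So Theorem~\ref{thmone} shows that $I$ is generated by the
supertraces of words, the powers $a_i^p$, and the higher Berezinians $B(\omega)$.
\end{Rem}

\appendix
\section{Elementary Properties of Projective Modules}

Here the characteristic is zero. The proofs also apply word for word to graded
$\Lambda$-modules in odd characteristic, with $P=\Lambda$, since the only property of
$G_0$ that they use is complete reducibility.

We recall some standard facts, valid for any product of general linear supergroups
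(see~\cite{gorelik,serganova}). The modules $U(\g)\otimes_{U(\g_0)}W$, where $W$ is a
$G_0$-module, are projective. Every projective module is a summand of one of them.
Projective and injective modules coincide. The module $P$ has a one-dimensional space
of invariants, and $M\otimes P$ is projective for every $M$. Maps $P\to M$ correspond
to elements of $M^{G_0}$. Since a map from $\K$ to an injective module extends along
$\K\to P$, the integrals are exactly the invariants that factor through projective
modules.

For finite-dimensional modules the next statement is due to Duflo and
Serganova~\cite{ds}. We need it for bounded modules. The first half of the proof is
the argument of Bernstein, Gelfand and Gelfand~\cite{bgg}.

\begin{prop}\label{propproj}
Let $M$ be a bounded module such that $H(M,x)=0$ for all nonzero $x\in\g_{\pm1}$.
Then $M$ is projective.
\end{prop}

\begin{proof}
We first show that $M$ is free over $\Lambda(\g_1)$. Put $d=\dim\g_1$. The case $d=1$
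is clear, so let $d>1$. The weight spaces of $M$ form a bounded complex of flat
sheaves
\begin{equation*}
\dots\longrightarrow M_i\otimes\mathcal O(i)\longrightarrow
M_{i+1}\otimes\mathcal O(i+1)\longrightarrow\dots
\end{equation*}
on the projective space of $\g_1$. Over any extension of $\K$, an element of $\g_1$
is $G_0$-conjugate to one defined over $\K$. So the complex has exact fibres at all
points, and is therefore exact. Twist it by $\mathcal O(j)$ and take hypercohomology.
The spectral sequence has two rows, $H^0$ and $H^{d-1}$. The cohomology of the first
row at the term $M_i\otimes S^{i+j}(\g_1^*)$ is isomorphic to that of the second row
at the term $M_{i-d}\otimes H^{d-1}(\mathcal O(i+j-d))$. This term is zero when
$i+j>0$. The first rows, for all $j$, compute $H^*(\g_1,M)$. So
$H^{>0}(\g_1,M)=0$, and $M$ is free over $\Lambda(\g_1)$. In the same way it is free
over $\Lambda(\g_{-1})$.

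The top weight space $W$ of $M$ is killed by $\g_1$. It generates a submodule
$K(W)=\Lambda(\g_{-1})\otimes W$, induced from $\g_0\oplus\g_1$, and the quotient is
again free over $\Lambda(\g_{-1})$. As $M$ is bounded, it has a finite filtration by
such induced modules. For any module $Q$ that is free over $\Lambda(\g_1)$,
\begin{equation*}
\Ext^1_G(K(W),Q)=\Hom_{G_0}\bigl(W,H^1(\g_1,Q)\bigr)=0 .
\end{equation*}
Hence $\Ext^1_G(M,Q)=0$. Taking $Q=M\otimes\ker(P\to\K)$, we see that the surjection
$M\otimes P\to M$ splits.
\end{proof}

\begin{prop}\label{propstable}
Let $\varphi\colon M_1\to M_2$ be a map of bounded modules that is an isomorphism on
$x$-cohomology for all nonzero $x\in\g_{\pm1}$. Then $\varphi$ is invertible modulo
maps that factor through projective modules. In particular, it is an isomorphism on
stable invariants.
\end{prop}

\begin{proof}
Together with $\K\to P$, the map $\varphi$ gives an embedding
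$M_1\to M_2\oplus(M_1\otimes P)$. Since $H(M_1\otimes P,x)=0$, the long exact
sequence shows that the cokernel has zero $x$-cohomology for all nonzero
$x\in\g_{\pm1}$. The cokernel is bounded, so it is projective by
Proposition~\ref{propproj}. Thus the embedding splits with a projective complement.
\end{proof}

\end{document}
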